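\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional elliptic equations and resolvents]{Fractional elliptic equations,\\ resolvents and Schauder estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior and boundary Schauder estimates of Caffarelli and Stinga for $L^su=f$, $0<s<1$, where $L=-\dive(A(x)\nabla)$ carries a Dirichlet or a Neumann condition and $f$ is in $C^\alpha$ or in $L^p$. The exponents are sharp and the assumptions on the coefficients and the domain are the original ones. The solution is written as an integral of resolvents, each resolvent is estimated at its own length scale, and the estimates are integrated. No extension problem is used.
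\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Omega\subset\R^n$, $n\geq1$, be a bounded Lipschitz domain, and let $A(x)$ be a measurable symmetric matrix with $0<\Lambda_1I\leq A(x)\leq\Lambda_2I$. We denote by
$$L=-\dive(A(x)\nabla)$$
the selfadjoint operator in $L^2(\Omega)$ with form domain $\mathcal V=H^1_0(\Omega)$ (Dirichlet condition) or $\mathcal V=H^1(\Omega)$ (Neumann condition). For $0<s<1$ we study
\begin{equation}\label{problem}
L^su=f\quad\hbox{in}~\Omega.
\end{equation}
In terms of the eigenvalues $\lambda_j$ and the orthonormal eigenfunctions $\phi_j$ of $L$, the solution is
$$u=L^{-s}f=\sum_{\lambda_j>0}\lambda_j^{-s}\langle f,\phi_j\rangle\phi_j.$$
In the Neumann case $f$ must have mean zero, and $u$ is normalized in the same way.

Caffarelli and Stinga \cite[Theorems~1.1--1.5]{CS} showed that $u$ gains $2s$ derivatives over $f$ under very weak assumptions on $A$ and $\Omega$. Our purpose is to derive their five theorems from a single estimate for integrals like
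\begin{equation}\label{Bal}
u=c_s\int_0^\infty r^{2s-1}R_rf\,dr,\qquad R_r:=(I+r^2L)^{-1},\quad c_s:=\frac{2\sin\pi s}{\pi}.
\end{equation}
This is Balakrishnan's formula \cite{Bal}, parametrized so that $r$ is a length.

For $\sigma\in(0,2)\setminus\{1\}$ write $\sigma=k+\gamma$, with $k\in\{0,1\}$ and $0<\gamma<1$, and put $C^\sigma=C^{k,\gamma}$. The interior and boundary hypotheses of \cite{CS} are the following.
\begin{itemize}
\item[$(I_\sigma)$] If $\sigma<1$, $A$ is continuous in $\Omega$. If $\sigma>1$, $A$ is locally $C^{0,\gamma}$ in $\Omega$.
\item[$(B_\sigma)$] If $\sigma<1$, $\Omega$ is $C^1$ and $A\in C(\overline\Omega)$. If $\sigma>1$, $\Omega$ is $C^{1,\gamma}$ and $A\in C^{0,\gamma}(\overline\Omega)$.
\end{itemize}
In all the statements $u$ solves \eqref{problem}, $0<\alpha<1$, $1<p<\infty$, and $\sigma$ is assumed to lie in $(0,2)\setminus\{1\}$. We start with the interior estimates.

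\begin{thm}[Interior estimate, H\"older data]\label{thm:intC}
Let $f\in C^{0,\alpha}(\overline\Omega)$, $\sigma=\alpha+2s$, and assume $(I_\sigma)$. Then, for either boundary condition and every $\Omega'\Subset\Omega$,
$$\|u\|_{C^\sigma(\overline{\Omega'})}\leq C\|f\|_{C^{0,\alpha}(\overline\Omega)}.$$
\end{thm}

\begin{thm}[Interior estimate, $L^p$ data]\label{thm:intL}
Let $f\in L^p(\Omega)$, $\sigma=2s-n/p$, and assume $(I_\sigma)$. Then, for either boundary condition and every $\Omega'\Subset\Omega$,
$$\|u\|_{C^\sigma(\overline{\Omega'})}\leq C\|f\|_{L^p(\Omega)}.$$
\end{thm}

In \cite{CS} the interior seminorms are written over $\Omega$. They have to be understood locally, as the case $f=1$ of the next theorem shows. Put $d(x)=\dist(x,\partial\Omega)$ and
$$\omega_s(t)=\begin{cases}t^{2s},&0<s<1/2,\\ t(1+|\ln t|),&s=1/2,\\ t,&1/2<s<1.\end{cases}$$

\begin{thm}[Boundary behavior, H\"older data -- Dirichlet]\label{thm:Dir}
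Let $f\in C^{0,\alpha}(\overline\Omega)$, $\sigma=\alpha+2s$, and assume $(B_\sigma)$. Consider the Dirichlet condition and let $w=L^{-s}1$.
\begin{enumerate}[$(1)$]
\item We have $w\sim\omega_s(d)$ in $\Omega$, with constants depending on $s$, $A$ and $\Omega$.
\item We have $u=bw+v$, where $\min_{\partial\Omega}f\leq b(x)\leq\max_{\partial\Omega}f$, $v=0$ on $\partial\Omega$, and
$$\|v\|_{C^\sigma(\overline\Omega)}\leq C\|f\|_{C^{0,\alpha}(\overline\Omega)}.$$
If $s\leq1/2$, then $b(x)\to f(x_0)$ as $x\to x_0\in\partial\Omega$.
\item For each $x_0\in\partial\Omega$ there is a vector $\mathcal B$, which is zero if $\sigma<1$, such that $|\mathcal B|\leq C\|f\|_{C^{0,\alpha}(\overline\Omega)}$ and
$$|u(x)-f(x_0)w(x)-\mathcal B\cdot(x-x_0)|\leq C\|f\|_{C^{0,\alpha}(\overline\Omega)}|x-x_0|^\sigma,\quad x\in\overline\Omega.$$
In particular, $u$ is $C^\sigma$ at every boundary point where $f$ vanishes.
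\end{enumerate}
\end{thm}

Parts (1) and (2) give a precise form to the relation written $u\sim\omega_s(d)+v$ in \cite[Theorem~1.3]{CS}. The factor $b$ records the size and the sign of the boundary values of $f$. For $s\geq1/2$ we also compute the singular part of $w$, see \eqref{expansion}. For $s<1/2$ the function $w$ is comparable to $d^{2s}$, but in (3) it cannot be replaced by a multiple of $d^{2s}$, see Remark \ref{rem:example}.

No boundary term appears in the remaining cases.

\begin{thm}[Global estimate, H\"older data -- Neumann]\label{thm:Neu}
Let $f\in C^{0,\alpha}(\overline\Omega)$, $\sigma=\alpha+2s$, and assume $(B_\sigma)$. Then, for the Neumann condition,
$$\|u\|_{C^\sigma(\overline\Omega)}\leq C\|f\|_{C^{0,\alpha}(\overline\Omega)}.$$
\end{thm}

\begin{thm}[Global estimate, $L^p$ data]\label{thm:globL}
Let $f\in L^p(\Omega)$, $\sigma=2s-n/p$, and assume $(B_\sigma)$. Then, for either boundary condition,
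$$\|u\|_{C^\sigma(\overline\Omega)}\leq C\|f\|_{L^p(\Omega)}.$$
\end{thm}

In these theorems $C$ is determined by $n$, $s$, $\alpha$ or $p$, $\Lambda_1$, $\Lambda_2$, $\Omega$ and the modulus of continuity of $A$ (its $C^{0,\gamma}$ norm if $\sigma>1$). In the interior results it also depends on $\Omega'$, and the modulus is needed only near $\overline{\Omega'}$. The statements are slightly stronger than the original ones: no norm of $u$ appears on the right, and Theorems \ref{thm:Dir} and \ref{thm:Neu} do not require $s\geq1/2$ when $\sigma>1$.

The proof in \cite{CS} passes to the degenerate extension problem of \cite{CSil,ST}. It develops Caccioppoli and trace inequalities for that problem, a compactness lemma and Campanato iterations, and compares with half space solutions. (It goes through one-point estimates with hypotheses in quadratic mean, which we do not consider.) Here none of these steps is needed. Apart from maximum principles, the only regularity result we quote is the textbook interior estimate for second order equations, Theorem \ref{thm:classical}. Hopf's lemma is used once, for the size of $w$.

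The idea is that $u$ is a superposition of pieces which, at the scale $r$, have size $r^\sigma$. To estimate a Taylor remainder at distance $h$ one uses the size of the pieces with $r<h$ and the smoothness of those with $r>h$. There is an obstacle when $\sigma>1$. Since $A$ is only $C^{0,\sigma-1}$, the pieces are no smoother than $C^\sigma$, and the classical estimate gives $h^\sigma\int_h^1dr/r$, with a logarithmic loss. We remove the loss by observing that the part of each piece which is not better than $C^\sigma$ carries an extra factor $r^{\sigma-1}$ (Lemma \ref{lem:Taylor}).

Splitting an integral of this kind at $r=h$ is classical in interpolation theory, see Komatsu \cite{Kom} and Lunardi \cite{Lun}. For $(-\Delta)^s$ in $\R^n$, proofs in this spirit with the heat semigroup are in \cite[Proposition~5.2]{CS} and \cite[Section~7]{Sti}. Interior estimates for the spectral Dirichlet Laplacian are also in \cite{AD}. The closest alternative approach up to the boundary that we know is that of Grubb \cite{Gru}, by complex interpolation. It needs $C^1$ coefficients and a $C^2$ domain, and gives $C^{\alpha+2s-\varepsilon}$ for H\"older data. In much rougher settings, H\"older continuity with some exponent is proved in \cite{HMR,Hara}. The auxiliary devices below are standard: exponential weights as in Davies \cite{Dav}, freezing of coefficients, and a mollified change of variables (see \cite{Fen} for a related one) followed by reflection.

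Section \ref{sec:res} contains energy estimates for $R_r$. The main estimate is proved in Section \ref{sec:main}, and the interior theorems are deduced in Section \ref{sec:int}. Section \ref{sec:w} studies $w$. Sections \ref{sec:Dir} and \ref{sec:Neu} finish the Dirichlet and the Neumann cases.

\smallskip

\noindent\textbf{Notation.} $B_r(x)$ is the open ball and $B_r=B_r(0)$. Positive constants $C,c$ may vary from line to line, and $X\sim Y$ means $cY\leq X\leq CY$. We write $T_xz$ for the Taylor polynomial of degree $k$ of $z$ at $x$. Terms multiplied by $k$ are absent when $k=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fractional powers and resolvents}\label{sec:res}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $A$ is only bounded and measurable.

\subsection{Representation formulas}

It is enough to prove the theorems for bounded $f$. Indeed, by interpolation $\Dom(L^{s/2})=[L^2(\Omega),\mathcal V]_s\subset H^s(\Omega)$. If $p>1$ and $2s>n/p$, then $1/p<\min\{1,2s/n\}\leq1/2+s/n$, so $H^s(\Omega)\subset L^{p'}(\Omega)$. By duality $L^{-s}$ is bounded from $L^p$ to $L^2$. Hence Theorems \ref{thm:intL} and \ref{thm:globL} extend from bounded $f$ by density.

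The function $z=R_rg\in\mathcal V$ is characterized by
\begin{equation}\label{weak}
\int_\Omega\big(z\varphi+r^2A\nabla z\cdot\nabla\varphi\big)=\int_\Omega g\varphi,\quad\varphi\in\mathcal V.
\end{equation}
By the weak maximum principle $R_r$ preserves order and $0\leq R_r1\leq1$. In the Neumann case $R_r1=1$ and $R_r$ preserves the mean. For $\lambda>0$, Euler's Beta integral gives
$$\lambda^{-s}=c_s\int_0^\infty\frac{r^{2s-1}}{1+r^2\lambda}\,dr=\frac{c_s}{s}\int_0^\infty r^{2s-1}\frac{r^2\lambda}{(1+r^2\lambda)^2}\,dr.$$
Expanding in eigenfunctions we obtain \eqref{Bal} and
\begin{equation}\label{Bal2}
u=\frac{c_s}{s}\int_0^\infty r^{2s-1}R_r(f-R_rf)\,dr.
\end{equation}
Both integrals converge absolutely in $L^2(\Omega)$.

\subsection{Localization at the scale $r$}

Given $1<p<\infty$, let $\varepsilon>0$ be defined by $\Lambda_2\varepsilon^2=\min\{1,p-1\}$. For $x\in\overline\Omega$ and $r>0$ set
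$$\|g\|_{x,r}=\bigg(\frac1{r^n}\int_\Omega|g|^p\eta\,dy\bigg)^{1/p},\qquad\eta(y)=e^{-\varepsilon|y-x|/r}.$$
This norm controls the $L^p$ average of $g$ over $\Omega\cap B_r(x)$. By scaling, $\|1\|_{x,r}\leq C$ and $\big\||\cdot-x|^\alpha\big\|_{x,r}\leq Cr^\alpha$.

\begin{lem}\label{lem:weight}
\begin{enumerate}[$(1)$]
\item If $g$ is bounded, then $\|R_rg\|_{x,r}\leq2\|g\|_{x,r}$. Consequently
$$r^2\|LR_rg\|_{x,r}=\|g-R_rg\|_{x,r}\leq3\|g\|_{x,r}.$$
\item If $p\geq2$, then $\|1-R_r1\|_{x,r}\leq Ce^{-cd(x)/r}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z=R_rg$, which is bounded, and let $G(t)=t(t^2+\delta)^{(p-2)/2}$, $\delta>0$. Then $G'(t)\geq\Lambda_2\varepsilon^2G(t)/t$. Completing the square and using $|\nabla\eta|=\varepsilon\eta/r$,
$$r^2A\nabla z\cdot\nabla\big(\eta G(z)\big)\geq-\frac{r^2G(z)^2}{4\eta G'(z)}A\nabla\eta\cdot\nabla\eta\geq-\frac14\eta zG(z).$$
So \eqref{weak} with $\varphi=\eta G(z)$ gives $\frac34\int\eta zG(z)\leq\int\eta gG(z)$. Let $\delta\to0$ and apply H\"older's inequality.

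(2) The function $q=1-R_r1$ takes values in $[0,1]$ and satisfies \eqref{weak} with $g=0$ for all $\varphi\in H_0^1(\Omega)$. Let $\theta=\eta^{1/2}$, $\theta_0=e^{-\varepsilon d(x)/(2r)}$ and $\zeta=(\theta-\theta_0)^+$, which vanishes on $\partial\Omega$. Testing with $\zeta^2q$ and completing the square,
$$\int_\Omega\zeta^2q^2\leq r^2\int_\Omega q^2A\nabla\zeta\cdot\nabla\zeta\leq\frac14\int_\Omega\eta q^2.$$
Since $\eta\leq2\zeta^2+2\theta_0\theta$, we get $\int\eta q^p\leq\int\eta q^2\leq4\theta_0\int\theta\leq C\theta_0r^n$.
\end{proof}

The regularity of $f$ enters through the following consequences. By part (1),
\begin{equation}\label{dataL}
\|f-R_rf\|_{x,r}\leq3r^{-n/p}\|f\|_{L^p(\Omega)},\qquad\|f-R_rf\|_{L^p(\Omega)}\leq3\|f\|_{L^p(\Omega)},
\end{equation}
where the second inequality comes from the same proof with $\eta\equiv1$. For H\"older $f$, write
$$f-R_rf=(I-R_r)(f-f(x))+f(x)(1-R_r1).$$
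As $e^{-ct}\leq Ct^{-\alpha}$, for $p\geq2$ we obtain
\begin{equation}\label{dataC}
\|f-R_rf\|_{x,r}\leq Cr^\alpha\bigg([f]_{C^{0,\alpha}(\overline\Omega)}+\frac{|f(x)|}{d(x)^\alpha}\bigg).
\end{equation}
The last term is absent if $f(x)=0$, and it is always absent in the Neumann case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Taylor expansion at one scale and integration over scales}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We treat two situations at once. Either $(I_\sigma)$ holds and $K$ is the closure of a smooth domain $\Omega'\Subset\Omega$, or $(B_\sigma)$ holds and $K=\overline\Omega$. We fix $p>1$ and $\beta$ with
\begin{equation}\label{beta}
\sigma<\beta<\min\{k+1,\,2-n/p\}.
\end{equation}
For $L^p$ data the given $p$ is admissible, because $s<1$. For H\"older data we take any sufficiently large $p\geq2$.

The classical result that we need is the following.

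\begin{thm}[Second order equations]\label{thm:classical}
Let $\tau\in(0,2)\setminus\{1\}$, $p>1$, $\tau<2-n/p$, and let $z\in H^1(B_1)$ solve $-\dive(A\nabla z)=g+\dive F$ in $B_1$, with $g\in L^p(B_1)$. If $\tau<1$, suppose that $A\in C(\overline{B_1})$ and $F=0$. If $\tau>1$, suppose that $A,F\in C^{0,\tau-1}(\overline{B_1})$. Then
$$\|z\|_{C^\tau(\overline{B_{1/2}})}\leq C\big(\|z\|_{L^1(B_1)}+\|g\|_{L^p(B_1)}+\|F\|_{C^{0,\tau-1}(\overline{B_1})}\big),$$
without the last term if $\tau<1$. Here $C$ depends on $n,p,\tau$, ellipticity and the modulus of continuity (respectively the H\"older norm) of $A$.
\end{thm}

See \cite[Theorems~3.8~and~3.13]{HL} and \cite[Theorem~8.32~and~Corollary~8.36]{GT}. The $L^1$ norm suffices on the right by local boundedness \cite[Theorem~4.1]{HL}. For $n=1$ one just integrates the equation.

For $z\in\Dom(L)$ with $Lz\in L^p(\Omega)$ put
$$N(z;x,r)=r^{-n}\|z\|_{L^1(\Omega\cap B_r(x))}+r^{2-n/p}\|Lz\|_{L^p(\Omega\cap B_r(x))}.$$

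\begin{lem}[Taylor expansion at one scale]\label{lem:Taylor}
There are $r_0,\kappa\in(0,1)$ and $C$ with the following property. Any $z$ as above is in $C^k(K)$, and for $x\in K$, $0<r\leq r_0$ and $N=N(z;x,r)$,
\begin{align}
|z(x)|+kr|\nabla z(x)|&\leq CN,\label{size}\\
|z(y)-T_xz(y)|&\leq CN\bigg(\Big(\frac hr\Big)^\beta+k\frac{h^\sigma}r\bigg),\quad\hbox{if}~y\in K,~h=|y-x|\leq\kappa r.\label{remainder}
\end{align}
\end{lem}

\begin{proof}
\emph{Interior balls.} Suppose that $B_r(x)\subset\Omega$. Under $(I_\sigma)$ this is the only case, once we take $r_0<\frac12\dist(K,\partial\Omega)$. The function $Z(\xi)=z(x+r\xi)$ solves $-\dive(A_r\nabla Z)=g$ in $B_1$, where $A_r(\xi)=A(x+r\xi)$ and $\|Z\|_{L^1(B_1)}+\|g\|_{L^p(B_1)}=N$. If $k=0$, both claims are Theorem \ref{thm:classical} with $\tau=\beta$.

If $k=1$, Theorem \ref{thm:classical} with $\tau=\sigma$ gives $\|Z\|_{C^\sigma(\overline{B_{1/2}})}\leq CN$, hence \eqref{size}. It also shows that $F=(A_r-A(x))\nabla Z$ satisfies $\|F\|_{C^{0,\gamma}(\overline{B_{1/2}})}\leq CNr^\gamma$. In $B_{1/2}$ split $Z=Z_1+Z_2$, where
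$$-\dive(A_0\nabla Z_1)=g,\qquad-\dive(A_0\nabla Z_2)=\dive F,\quad Z_2\in H_0^1(B_{1/2}),$$
and $A_0=A(x)$ is constant. The energy estimate gives $\|Z_2\|_{L^2(B_{1/2})}\leq CNr^\gamma$. Now apply Theorem \ref{thm:classical} to $Z_1$ with $\tau=\beta$, and to $Z_2$ with $\tau=\sigma$:
$$\|Z_1\|_{C^\beta(\overline{B_{1/4}})}\leq CN,\qquad\|Z_2\|_{C^\sigma(\overline{B_{1/4}})}\leq CNr^\gamma.$$
Since $r^\gamma(h/r)^\sigma=h^\sigma/r$, this proves \eqref{remainder}.

\emph{Balls meeting the boundary.} We reduce to the previous case by a reflection. Near a boundary point, flatten $\partial\Omega$ by subtracting its graph. Then $\Omega$ is locally $\{x_n>0\}$, and $A$ keeps the regularity in $(B_\sigma)$. If $n\geq2$ we make a second change of variables to remove the mixed coefficients on $\{x_n=0\}$. Let $m(x')=(A^{in}/A^{nn})_{i<n}(x',0)$, take $\chi\in C_c^\infty(\R^{n-1})$ with integral $1$, and set
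$$(x',x_n)\mapsto(x'-E(x),x_n),\qquad E(x)=x_n\int m(x'-x_n\xi)\chi(\xi)\,d\xi.$$
Integration by parts, justified by approximating $m$, gives
$$\partial_iE=\int m(x'-x_n\xi)\,\partial_i\chi\,d\xi\quad(i<n),\qquad\partial_nE=\int m(x'-x_n\xi)\big(\chi-\dive(\xi\chi)\big)\,d\xi.$$
These derivatives are as regular as $m$, and on $\{x_n=0\}$ they equal $0$ and $m$ respectively. So the map is a local diffeomorphism of class $C^1$ if $k=0$, and $C^{1,\gamma}$ if $k=1$. A change of variables with Jacobian matrix $J$ replaces $A$ by $JAJ^T/|\det J|$ and divides the right hand side by $|\det J|$. On $\{x_n=0\}$ the new $(i,n)$ entries, $i<n$, are therefore $A^{in}-m_iA^{nn}=0$.

Extend these entries and their symmetric ones oddly in $x_n$, and all other entries evenly. The extended matrix is continuous if $k=0$, and $C^{0,\gamma}$ if $k=1$. Extend the solution and the right hand side oddly for the Dirichlet condition, and evenly for the Neumann condition. We get a weak solution $\hat z$ in a full neighborhood, as one sees by splitting test functions into odd and even parts.

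Let $\Psi$ be the composition of the two changes of variables, so that $z=\hat z\circ\Psi$. Finitely many such charts cover $\partial\Omega$, and for small $r_0$ any ball $B_r(x)$ meeting $\partial\Omega$ lies in one of them. Apply the interior case to $\hat z$ in $B_{cr}(\Psi(x))$, where the corresponding quantity $N$ is at most $CN(z;x,r)$. Composing with $\Psi$ adds to the Taylor remainder only
$$k\big|\nabla\hat z(\Psi(x))\cdot\big(\Psi(y)-\Psi(x)-D\Psi(x)(y-x)\big)\big|\leq CkNh^\sigma/r,$$
which is allowed in \eqref{remainder}.
\end{proof}

Let $g$ be bounded, with mean zero in the Neumann case. Then
\begin{equation}\label{N}
N(R_rg;x,r)\leq C\|g\|_{x,r}\quad(r\leq r_0),\qquad N(R_rg;x,r_0)\leq Cr^{-2}\|g\|_{L^p(\Omega)}\quad(r>r_0).
\end{equation}
The first bound is Lemma \ref{lem:weight}(1). For the second, $z=R_rg$ satisfies $\|Lz\|_{L^p}\leq3r^{-2}\|g\|_{L^p}$ by \eqref{dataL}. Moreover, since $p>n/2$, the Poincar\'e and Sobolev inequalities give $\|z\|_{H^1}^2\leq C\int zLz\leq C\|z\|_{H^1}\|Lz\|_{L^p}$.

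All five theorems rest on the next result.

\begin{prop}[Integration over scales]\label{prop:main}
Let $g_r(y)$ be a bounded measurable function of $(r,y)\in(0,\infty)\times\Omega$, with $\|g_r\|_{L^p(\Omega)}\leq M$ and, in the Neumann case, $\int_\Omega g_r=0$. Put $\mu=\sigma-2s$ and
$$U=\int_0^\infty r^{2s-1}R_rg_r\,dr.$$
\begin{enumerate}[$(1)$]
\item Let $x\in K$. Suppose that, for all $r>0$ and $y\in K\setminus\{x\}$,
$$\|g_r\|_{x,r}\leq Mr^\mu,\qquad\|g_r\|_{y,r}\leq M\big(r^\mu+|y-x|^\mu\big).$$
Then there is a polynomial $P_x$ of degree at most $k$, with $|P_x(x)|+|\nabla P_x|\leq CM$, such that
$$|U(y)-P_x(y)|\leq CM|y-x|^\sigma,\quad y\in K.$$
\item If $\|g_r\|_{x,r}\leq Mr^\mu$ for all $x\in K$ and $r>0$, then $\|U\|_{C^\sigma(K)}\leq CM$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z_r=R_rg_r$. We use Lemma \ref{lem:Taylor} with the radius $\min\{r,r_0\}$, together with \eqref{N}. The functions $z_r$ are uniformly bounded, and $|z_r|\leq CMr^{-2}$ on $K$ for $r>r_0$. Hence the integral converges uniformly on $K$ and $U$ is continuous there.

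(1) Define $P_x=\int_0^\infty r^{2s-1}T_xz_r\,dr$. By \eqref{size},
$$|P_x(x)|+|\nabla P_x|\leq CM\int_0^{r_0}\big(r^{\sigma-1}+kr^{\sigma-2}\big)\,dr+CM\int_{r_0}^\infty r^{2s-3}\,dr\leq CM.$$
Let $h=|y-x|>0$. If $h\geq\kappa r_0$, the same computation gives $|U(y)|\leq CM$, which is enough. If $h<\kappa r_0$, then
$$|z_r(y)-T_xz_r(y)|\leq CM\begin{cases}
r^\mu+h^\mu+khr^{\mu-1},&r<h/\kappa,\\
h^\beta r^{\mu-\beta}+kh^\sigma r^{\mu-1},&h/\kappa\leq r\leq r_0,\\
h^\sigma r^{-2},&r>r_0.
\end{cases}$$
The first line is \eqref{size} at $x$ and at $y$, and the other two are \eqref{remainder}. Therefore
\begin{align*}
\frac{|U(y)-P_x(y)|}{CM}&\leq\int_0^{h/\kappa}\big(r^{\sigma-1}+h^\mu r^{2s-1}+khr^{\sigma-2}\big)\,dr+h^\beta\int_{h/\kappa}^\infty r^{\sigma-\beta-1}\,dr\\
&\quad+kh^\sigma\int_0^{r_0}r^{\sigma-2}\,dr+h^\sigma\int_{r_0}^\infty r^{2s-3}\,dr.
\end{align*}
Each term is at most $Ch^\sigma$, because $k<\sigma<\beta$ and $0<s<1$.

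(2) Part (1) applies at every $x\in K$, and $P_x(x)=U(x)$. This is the claim if $k=0$. If $k=1$, it shows that $\nabla U(x)=\nabla P_x$. For $x,y\in K$ and $h=|x-y|$ we have $|P_x-P_y|\leq CMh^\sigma$ on $K\cap B_h(x)$. This set contains a ball of radius $ch$, so $|\nabla P_x-\nabla P_y|\leq CMh^{\sigma-1}$.
\end{proof}

\begin{cor}\label{cor:point}
Consider the Dirichlet condition, and assume $(B_\sigma)$ with $\sigma=\alpha+2s$. Let $x_0\in\partial\Omega$ and suppose that $|g_r(y)|\leq M\min\{1,r^\alpha+|y-x_0|^\alpha\}$. Then
$$|U(y)-\mathcal B\cdot(y-x_0)|\leq CM|y-x_0|^\sigma,\quad y\in\overline\Omega,$$
for a vector $\mathcal B$ with $|\mathcal B|\leq CM$, which is zero if $\sigma<1$.
\end{cor}

\begin{proof}
We have $\|g_r\|_{y,r}\leq CM(r^\alpha+|y-x_0|^\alpha)$, so Proposition \ref{prop:main}(1) applies at $x_0$ with $\mu=\alpha$. Each $R_rg_r$ vanishes on $\partial\Omega$, so $P_{x_0}(x_0)=0$.
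\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interior estimates}\label{sec:int}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Take $g_r=f-R_rf$ in Proposition \ref{prop:main}(2). In view of \eqref{Bal2} and the second bound in \eqref{dataL}, in both situations of Section \ref{sec:main} we get
\begin{equation}\label{master}
\|u\|_{C^\sigma(K)}\leq C\Big(\|f\|_{L^p(\Omega)}+\sup_{x\in K,\,r>0}r^{2s-\sigma}\|f-R_rf\|_{x,r}\Big).
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:intC} and \ref{thm:intL}]
Enlarge $\Omega'$ to a smooth subdomain and let $K=\overline{\Omega'}$. If $\sigma=\alpha+2s$, insert \eqref{dataC} in \eqref{master} and note that $d$ is bounded below on $K$. If $\sigma=2s-n/p$, insert \eqref{dataL}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model case: the Dirichlet problem with right hand side $1$}\label{sec:w}
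%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove Theorem \ref{thm:Dir}(1), starting from $w=c_s\int_0^\infty r^{2s-1}R_r1\,dr$.

\subsection{Case $0<s<1/2$}

Since $(B_{2s})$ holds, we may use Lemma \ref{lem:Taylor} with $k=0$ and some $\beta\in(2s,1)$. We claim that
\begin{equation}\label{twosided}
1-Ce^{-cd(x)/r}\leq R_r1(x)\leq C\min\big\{1,(d(x)/r)^\beta\big\},\quad x\in\Omega,~r>0.
\end{equation}
The upper bound follows from \eqref{N} and from \eqref{remainder}, centered at a boundary point nearest to $x$, where $R_r1$ vanishes. If $d(x)>\kappa\min\{r,r_0\}$, use \eqref{size} instead. The lower bound is trivial for $r\geq d(x)$. For $r<d(x)$, the function $q=1-R_r1$ solves $r^2\dive(A\nabla q)=q$ in $B_r(x)$. Theorem \ref{thm:classical}, rescaled, and Lemma \ref{lem:weight}(2) then give $q(x)\leq C\|q\|_{x,r}\leq Ce^{-cd(x)/r}$.

Integrating the upper bound gives $w\leq Cd^{2s}$. The lower bound shows that $R_r1(x)\geq1/2$ for $r\leq cd(x)$, so $w\geq cd^{2s}$.

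\subsection{Case $1/2\leq s<1$}

Now $\sigma=1+\gamma$ with $\gamma\geq\alpha$. Let $\psi=L^{-1}1$. By Lemma \ref{lem:Taylor} with $r=r_0$, and the argument for Proposition \ref{prop:main}(2), $\psi\in C^{1,\gamma}(\overline\Omega)$. By the strong maximum principle $\psi>0$ in $\Omega$. Hopf's lemma states that, for $C^{0,\gamma}$ coefficients in a $C^{1,\gamma}$ domain, a nonconstant weak supersolution in $C^1(\overline\Omega)$ has nonzero normal derivative at any boundary point where it attains its minimum \cite[Theorem~2.1]{AN}. Thus $|\nabla\psi|\geq c$ on $\partial\Omega$, and $\psi\sim d$. For $r\leq1$ we have $\psi=R_r(\psi+r^2)\leq CR_r1$, whence
\begin{equation}\label{lower}
w\geq cd.
\end{equation}

Fix $x_0\in\partial\Omega$, and let $\rho$ be the positive multiple of $\psi$ for which $A\nabla\rho\cdot\nabla\rho=1$ at $x_0$. On a half line $R_r1$ would be $1-e^{-\rho/r}$. In our setting the chain rule gives
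$$(I+r^2L)(1-e^{-\rho/r})=1+g_r,\qquad g_r=e^{-\rho/r}\big(rL\rho+A\nabla\rho\cdot\nabla\rho-1\big).$$
We use this for $r\leq1$, and set $g_r=-1$ for $r>1$. Then
$$w=c_sW(\rho)-c_s\int_0^\infty r^{2s-1}R_rg_r\,dr,\qquad W(t)=\int_0^1r^{2s-1}(1-e^{-t/r})\,dr.$$
Since $L\rho$ is constant, $|g_r(y)|\leq C\min\{1,r+|y-x_0|^\gamma\}$. As $\gamma\geq\alpha$, Corollary \ref{cor:point} applies to the integral of $R_rg_r$. Next, from $W(t)=t^{2s}\int_t^\infty(1-e^{-\tau})\tau^{-1-2s}\,d\tau$ and $1-e^{-\tau}=\tau+O(\tau^2)$ we find, for bounded $t$ and a constant $a_s$,
$$c_sW(t)=\Phi_s(t)+a_st+O(t^2),\qquad\Phi_s(t)=\begin{cases}\frac2\pi\,t\ln(1/t),&s=1/2,\\-c_s\Gamma(-2s)\,t^{2s},&s>1/2.\end{cases}$$
Because $\rho\in C^\sigma(\overline\Omega)$ and $\rho(x_0)=0$, we conclude that
\begin{equation}\label{expansion}
\big|w(x)-\Phi_s(\rho(x))-\mathcal B\cdot(x-x_0)\big|\leq C|x-x_0|^\sigma,\qquad|\mathcal B|\leq C,
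\end{equation}
uniformly in $x_0$. Choosing $x_0$ nearest to $x$ gives $|w-\Phi_s(\rho)|\leq Cd$ at $x$. Together with $\rho\sim d$ and \eqref{lower}, this proves $w\sim\omega_s(d)$. \qed

\begin{rem}\label{rem:example}
This remark explains the form of Theorem \ref{thm:Dir}(3) and is not used in the proofs. For $s<1/2$ and continuous $A$, there is no analogue of \eqref{expansion} with a multiple of $d^{2s}$ as profile.

Let $\Omega=(0,1)$, $x_j=2^{-j}$ and $h_j=x_j/j^2$, for $j\geq j_0\geq2$. Choose a continuous $A$ equal to $1$ outside the intervals $(x_j,x_j+h_j)$, such that on the $j$th interval $1\leq1/A\leq1+2/j$ and $1/A$ has mean $1+1/j$. By \eqref{twosided}, the truncations $w_\delta=c_s\int_\delta^\infty r^{2s-1}R_r1\,dr$ satisfy
$$|(Aw_\delta')'|=c_s\int_\delta^\infty r^{2s-3}(1-R_r1)\,dr\leq Cd^{2s-2}.$$
So $Aw_\delta'$ varies by $O(h_jx_j^{2s-2})$ on $[x_j-h_j,x_j+h_j]$. Integrating and letting $\delta\to0$,
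$$w(x_j+h_j)-w(x_j)=(1+1/j)\big(w(x_j)-w(x_j-h_j)\big)+O(j^{-4}x_j^{2s}).$$
If $w=ax^{2s}+O(x^{2s+\epsilon})$ for some $\epsilon>0$, both differences equal $(2saj^{-2}+O(j^{-4}))x_j^{2s}$. This forces $a=0$, contradicting $w\sim d^{2s}$.

An error of order $2s+\alpha$ in quadratic mean is excluded too. Indeed, $w\in C^\tau(\overline\Omega)$ for all $\tau<2s$ by Theorem \ref{thm:globL}, so averaging over $(x,x+x^{1+\alpha})$ would give a pointwise bound as above. Thus the intermediate statement \cite[Theorem~6.1(1)]{CS}, which uses the exact half space profile, needs more than continuity of $A$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates up to the boundary -- Dirichlet condition}\label{sec:Dir}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{thm:Dir}(3)]
By \eqref{Bal},
$$u-f(x_0)w=c_s\int_0^\infty r^{2s-1}R_r\big(f-f(x_0)\big)\,dr.$$
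Apply Corollary \ref{cor:point} with $g_r=f-f(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dir}(2)]
Let $f_1$ be $f$ truncated below at $\min_{\partial\Omega}f$ and above at $\max_{\partial\Omega}f$, and let $f_0=f-f_1$. Define
$$v=L^{-s}f_0,\qquad b=(L^{-s}f_1)/w.$$
Then $u=bw+v$. The bounds for $b$ hold because $L^{-s}$ preserves order, by \eqref{Bal}. Since $f_0$ vanishes on $\partial\Omega$, we have $|f_0|\leq2[f]_{C^{0,\alpha}(\overline\Omega)}d^\alpha$. So \eqref{dataC} and \eqref{master}, with $K=\overline\Omega$, give the estimate for $v$. Like every $R_rf_0$, the function $v$ vanishes on $\partial\Omega$.

Finally, apply part (3) to $f_1$ at a boundary point $\bar x$ nearest to $x$. With part (1) this gives
$$|b(x)-f(\bar x)|\leq C\|f\|_{C^{0,\alpha}(\overline\Omega)}\frac{d(x)^{\min\{\sigma,1\}}}{\omega_s(d(x))},$$
which tends to $0$ with $d(x)$ if $s\leq1/2$.
\end{proof}

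\begin{proof}[Proof of Theorem \ref{thm:globL}, Dirichlet case]
Insert \eqref{dataL} in \eqref{master}, with $K=\overline\Omega$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates up to the boundary -- Neumann condition}\label{sec:Neu}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Estimate \eqref{master} was proved for both boundary conditions. Take $K=\overline\Omega$. Inserting \eqref{dataL} gives the Neumann case of Theorem \ref{thm:globL}. Since now $R_r1=1$, estimate \eqref{dataC} holds without its last term, and inserting it gives Theorem \ref{thm:Neu}. \qed

\end{document}
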